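# Isometries of Wasserstein spaces over compact metric spaces: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gehér, Hrušková, Titkos and Virosztek proved that the quadratic Wasserstein space over the Euclidean sphere with its chordal metric is isometrically rigid. We determine all isometries between $p$-Wasserstein spaces over arbitrary compact metric spaces, for every $1\le p<\infty$. Every such isometry is induced by an isometry of the underlying spaces, with one exception: the known flip over an interval with the metric $|r-s|^{1/p}$. In particular, the chordal sphere is rigid for every $p$, every compact subset of $\mathbb R^n$ is rigid for every $p>1$, and a compact metric space is always determined by its $p$-Wasserstein space. The proof works for every continuous symmetric nonnegative cost that vanishes exactly on the diagonal.

## 1. Introduction

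Let $\mathcal W_p(X)$ be the $p$-Wasserstein space over a metric space $X$. It is *rigid* if each of its isometries is the push-forward $\varphi_\#$ by an isometry $\varphi$ of $X$. Isometries are always understood to be surjective.

### Previous results

Kloeckner [10] showed that $\mathcal W_2(\mathbb R^n)$ is not rigid. Gehér, Hrušková, Titkos and Virosztek [5] proved that $\mathcal W_2(\mathbb S^n,\|\cdot\|)$ is nevertheless rigid. They also treated the circle for $1\le p<2$, and they expected rigidity on spheres for all $p$. The strongest other results we know for compact spaces are as follows.

* For $p=2$, Lenze [11] proved rigidity over Riemannian manifolds without a Euclidean de Rham factor.
* For general $p$, rigidity is known over particular spaces. These include compact rank one symmetric spaces with $p>1$ [12], geodesic spheres and tori [8], and graphs [9].
* For $p=1$, rigidity holds when the triangle inequality is strict for all triples of distinct points [7, Theorem 4.6].
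* Ströher [13] proved rigidity over compact subsets of $\mathbb R$ for $p>1$, provided that $p$ is not an even integer or the set has empty interior.
* Balogh, Ströher, Titkos and Virosztek [2] proved that, for fixed $p$, a Baire-generic compact metric space is rigid and is determined by its Wasserstein space.

Further examples are in [4]. Whether $\mathcal W_p(X)$ always determines $X$ is recorded as open in [2] and [13]. Positive answers for $p=2$ under geometric hypotheses are in [3] and [11].

One compact non-rigid example is known for each $p$. For a probability measure $\mu$ on $[0,1]$, let $j\mu$ be the law of the function $r\mapsto\mu((r,1])$ under Lebesgue measure on $[0,1]$. Gehér, Titkos and Virosztek [6] showed that this *flip* $j$ is an isometry of $\mathcal W_1([0,1])$. (Their flip is ours composed with the reflection.) It satisfies
$$j\delta_r=(1-r)\delta_0+r\delta_1 .$$
Consequently $\mathcal W_p([0,1],|r-s|^{1/p})$ is not rigid [7, Section 2]. We prove that, up to scaling, there are no other compact examples.

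### New results

A *cost space* is a nonempty compact metrizable space $X$ with a continuous symmetric function $c:X\times X\to[0,\infty)$ that vanishes exactly on the diagonal. No triangle inequality is assumed. Let $P(X)$ be the set of Borel probability measures with the weak topology, and put
$$C(\mu,\nu)=\min\Big\{\int c\,d\pi:\ \pi\text{ is a coupling of }\mu\text{ and }\nu\Big\}.$$
We use the same letters $c$ and $C$ for all cost spaces.

**Theorem A.** *Let $X,Y$ be cost spaces, and let $\Phi:P(X)\to P(Y)$ be a bijection with $C(\Phi\mu,\Phi\nu)=C(\mu,\nu)$ for all $\mu,\nu$. Then exactly one of the following holds.*

1. *$\Phi=\varphi_\#$ for a cost-preserving homeomorphism $\varphi:X\to Y$.*
2. *There are $\ell>0$ and homeomorphisms $\gamma:[0,1]\to X$ and $\gamma':[0,1]\to Y$ such that*
$$c(\gamma(r),\gamma(s))=c(\gamma'(r),\gamma'(s))=\ell|r-s|,\qquad \Phi=\gamma'_\#\circ j\circ\gamma_\#^{-1}.$$

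Taking $c=d^p$, and using the example above, gives the following.

**Corollary B.** *Let $X,Y$ be nonempty compact metric spaces and let $1\le p<\infty$.*

1. *$\mathcal W_p(X)$ is rigid if and only if $X$ is not isometric to $([0,\ell],|r-s|^{1/p})$ for any $\ell>0$.*
2. *$\mathcal W_p(X)$ and $\mathcal W_p(Y)$ are isometric if and only if $X$ and $Y$ are isometric.*
3. *Every isometry $\mathcal W_p(X)\to\mathcal W_p(Y)$ that maps Dirac masses to Dirac masses is induced by an isometry $X\to Y$.*

**Corollary C.** *Let $X$ be a nonempty compact metric space.*

1. *If $X$ is not homeomorphic to $[0,1]$, then $\mathcal W_p(X)$ is rigid for all $1\le p<\infty$. In particular, this holds for $(\mathbb S^n,\|\cdot\|)$, and for any closed manifold with any metric inducing its topology.*
2. *If $X$ is a subset of Euclidean space $\mathbb R^n$, then $\mathcal W_p(X)$ is rigid unless $p=1$ and $X$ is a nondegenerate line segment.*
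3. *There is at most one $p\in[1,\infty)$ for which $\mathcal W_p(X)$ is not rigid.*

The main theorem of [5] is the case $X=(\mathbb S^n,\|\cdot\|)$, $p=2$. Kloeckner's example shows that compactness cannot be dropped.

**A conflicting claim.** Theorem 1.1 of the preprint [1] asserts that mass-splitting isometries exist over $[0,1]\times Z$, with cost $|r-r'|+d(z,z')^p$, for every perfect complete separable metric space $Z$. For compact $Z$ this contradicts Theorem A. However, the map proposed in [1], which applies the flip in each fibre $[0,1]\times\{z\}$, is not continuous.

Indeed, put $\mu_z=\frac12(\delta_{(0,z_0)}+\delta_{(1,z)})$. As $z\to z_0$ with $z\ne z_0$, both $\mu_z$ and its image tend to $\mu_{z_0}$, whereas the image of $\mu_{z_0}$ is $\delta_{(1/2,z_0)}$. The argument in [1] proves one distance inequality on a dense class of measures. It then applies that inequality to their images, which need not lie in the class.

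### Method

The map $\Phi$ gives $P(X)$ a second convex structure, and $C$ is convex for both. Adapting the usual proof of the Krein–Milman theorem, we find points whose Dirac masses are mapped to Dirac masses. We call these points *anchors* (Section 2). The image of every Dirac mass turns out to be supported on anchors (Section 3). The main step shows that any two anchors can be isolated from all the others (Sections 4 and 5). Between two anchors, $\Phi$ is either trivial or a flip, and a third anchor rules out the flip.

The use of diametral pairs, of distances to Dirac masses, and of distances to two-point measures follows [5, 7].

## 2. Preserved functions, preserved sets and anchors

We use the following standard facts [14, Chapters 4–6]. The space $P(X)$ is compact and metrizable, and finitely supported measures are dense in it. The function $C$ is continuous, symmetric and convex in each variable, and it vanishes exactly on the diagonal. Also,
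$$C(\mu,\delta_x)=\int c(x,\cdot)\,d\mu .$$
For closed $F\subset X$ we regard $P(F)$ as a subset of $P(X)$.

Fix $\Phi$ as in Theorem A. It is a homeomorphism: if $\mu_n\to\mu$, then every cluster point $\nu$ of $(\Phi\mu_n)$ satisfies $C(\nu,\Phi\mu)=0$.

**Definitions.**

* A continuous function $\psi:X\to\mathbb R$ is *preserved* if there is a continuous $\psi':Y\to\mathbb R$ with $\int\psi\,d\mu=\int\psi'\,d(\Phi\mu)$ for all $\mu\in P(X)$.
* A nonempty closed set $F\subset X$ is *preserved* if $\Phi(P(F))=P(F')$ for some closed $F'\subset Y$.
* A point $u\in X$ is an *anchor* if $\Phi\delta_u=\delta_{u'}$ for some $u'\in Y$.

Let $\Gamma$ be the set of anchors, and put $\Gamma'=\{u':u\in\Gamma\}$. Both sets are closed, and $c(u',v')=c(u,v)$ for $u,v\in\Gamma$.

Everything proved for $\Phi$ also applies to $\Phi^{-1}$. It applies as well to the restriction $P(F)\to P(F')$ for any preserved set $F$. The anchors of this restriction are the points of $F\cap\Gamma$, and its preserved sets are the preserved subsets of $F$.

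**Lemma 2.1.**

(a) *The preserved functions form a vector space containing the constants and the functions $c(u,\cdot)$, $u\in\Gamma$.*

(b) *A nonempty intersection of preserved sets is preserved. If $F$ and $\psi$ are preserved, so is the set of minimizers of $\psi$ on $F$.*

(c) *If $F$ and $\psi$ are preserved, so is the function $T(x)=\min_{z\in F}\big(c(x,z)+\psi(z)\big)$.*

*Proof.* Part (a) follows from $C(\mu,\delta_u)=C(\Phi\mu,\delta_{u'})$.

For (b), note that $P(\bigcap F_i)=\bigcap P(F_i)$. Moreover, the minimizers of $\mu\mapsto\int\psi\,d\mu$ on $P(F)$ are exactly the measures supported on the minimizers of $\psi$ on $F$, and likewise on $Y$.

For (c), the function $T$ is continuous, and
$$\int T\,d\mu=\min_{\rho\in P(F)}\Big(C(\mu,\rho)+\int\psi\,d\rho\Big).$$
To get "$\le$", integrate $T(x)\le c(x,z)+\psi(z)$ against an optimal coupling. For finitely supported $\mu$, equality follows by sending each atom to a minimizing $z$. Both sides are continuous in $\mu$, so equality always holds. The same formula on $Y$ shows that $T'(y)=\min_{z\in F'}(c(y,z)+\psi'(z))$ has the required property. ∎

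A nonempty closed set $E\subset P(X)$ is *extremal* if $(1-t)\mu_0+t\mu_1\in E$ with $0<t<1$ implies $\mu_0,\mu_1\in E$. It need not be convex. An extremal set that contains $\mu$ contains every normalized restriction of $\mu$. Restricting to shrinking neighbourhoods of a point gives
$$\mu\in E,\quad x\in\operatorname{supp}\mu\quad\Longrightarrow\quad\delta_x\in E.\tag{2.1}$$

Call $E$ *bi-extremal* if both $E$ and $\Phi(E)$ are extremal. Call a continuous function $G$ on $P(X)$ *doubly convex* if both $G$ and $G\circ\Phi^{-1}$ are convex. Each function $C(\mu,\cdot)$ is doubly convex. Two facts follow directly from the definitions:

* a nonempty intersection of bi-extremal sets is bi-extremal;
* the maximizers of a doubly convex function on a bi-extremal set form a bi-extremal set.

**Lemma 2.2.** *If $E$ is bi-extremal, there are anchors $a,b$ with $\delta_a,\delta_b\in E$ and $c(a,b)=\max_{E\times E}C$.*

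*Proof.* By compactness and Zorn's lemma, $E$ contains a minimal bi-extremal set $E_0$. Take $\mu\in E_0$. By minimality, every point of $E_0$ maximizes $C(\mu,\cdot)$ on $E_0$. This includes $\mu$ itself, so $E_0=\{\mu\}$. By (2.1), both $\mu$ and $\Phi\mu$ are Dirac masses. Thus every bi-extremal set contains the Dirac mass of an anchor.

Now let $(\mu,\nu)$ maximize $C$ on $E\times E$. The maximizers of $C(\cdot,\nu)$ on $E$ include some $\delta_a$ with $a\in\Gamma$. The maximizers of $C(\delta_a,\cdot)$ on $E$ then include some $\delta_b$ with $b\in\Gamma$. ∎

If $F$ is preserved, then $P(F)$ is bi-extremal. Together with Lemma 2.1(b), this gives the following fact, which we use throughout.

**Corollary 2.3.** *Let $F$ be preserved. The maximum of $c$ on $F\times F$ is attained at a pair of anchors. Every preserved function attains its minimum and its maximum on $F$ at anchors.*

In particular, when $x$ is an anchor, the minimum in Lemma 2.1(c) is attained at an anchor.

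## 3. Pairs of anchors

For $u,v\in\Gamma$, put
$$f_{uv}=c(u,\cdot)-c(v,\cdot).$$
This function is preserved, with $f'_{uv}=c(u',\cdot)-c(v',\cdot)$. When the pair is fixed, we write $f=f_{uv}$ and
$$m_r=(1-r)\delta_u+r\delta_v,\qquad m'_r=(1-r)\delta_{u'}+r\delta_{v'}\qquad(0\le r\le1).$$

Let $Q_\mu$ be the nonincreasing function on $(0,1)$ whose law under Lebesgue measure is $f_\#\mu$. A coupling of $\mu$ and $m_r$ amounts to choosing the part $\lambda\le\mu$, of mass $r$, that is sent to $v$. Its cost is $\int c(u,\cdot)\,d\mu-\int f\,d\lambda$. Hence
$$C(\mu,m_r)=C(\mu,\delta_u)-\int_0^rQ_\mu .\tag{3.1}$$
It follows that
$$J_{uv}(\mu):=\tfrac12C(\mu,\delta_u)+\tfrac12C(\mu,\delta_v)-C(\mu,m_{1/2})
=\tfrac12\Big(\int_0^{1/2}Q_\mu-\int_{1/2}^1Q_\mu\Big).$$
So $J_{uv}(\mu)\ge0$, with equality exactly when $f_{uv}$ is constant on $\operatorname{supp}\mu$. Define $J'_{uv}$ on $P(Y)$ in the same way, using $u'$ and $v'$.

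Call $\mu\in P(X)$ *flat* if every $f_{uv}$, $u,v\in\Gamma$, is constant on $\operatorname{supp}\mu$. Let $\mathcal F_X$ be the set of flat measures, and define $\mathcal F_Y$ similarly. All Dirac masses are flat.

For an anchor $u$, the function $C(\cdot,\delta_u)$ is affine, and it remains affine after composition with $\Phi^{-1}$. Hence each $-J_{uv}$ is doubly convex. Therefore $\mathcal F_X$ is bi-extremal, and by symmetry so is $\Phi^{-1}(\mathcal F_Y)$.

**Proposition 3.1.** *If $\mu$ is flat, then $\Phi\mu$ is supported in $\Gamma'$. In particular, $\Phi\delta_x\in P(\Gamma')$ for every $x\in X$.*

*Proof.* Let $y\in\operatorname{supp}\Phi\mu$, and put
$$X_0=\{x\in X: f_{uv}(x)=f'_{uv}(y)\text{ for all }u,v\in\Gamma\},$$
$$Y_0=\{z\in Y: f'_{uv}(z)=f'_{uv}(y)\text{ for all }u,v\in\Gamma\}.$$
Let $E=P(X_0)\cap\Phi^{-1}(P(Y_0))$. Since the functions $f_{uv}$ are preserved,
$$E=P(X_0)\cap\Phi^{-1}(\mathcal F_Y),\qquad \Phi(E)=\Phi(\mathcal F_X)\cap P(Y_0).$$
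By (2.1) applied to $\Phi(\mathcal F_X)$, we have $\delta_y\in\Phi(E)$. Thus $E$ and $\Phi(E)$ are nonempty intersections of extremal sets, and $E$ is bi-extremal.

Take anchors $a,b$ as in Lemma 2.2. Both lie in $X_0$, so
$$-c(a,b)=f_{ab}(a)=f_{ab}(b)=c(a,b).$$
Hence $C$ vanishes on $E\times E$. So $E=\{\delta_a\}$ and $y=a'$. ∎

A pair $\{u,v\}$ of distinct anchors is called

* *straight* if $\Phi m_r=m'_r$ for all $r$;
* *twisted* if $\Phi m_r$ and $\Phi^{-1}m'_r$ are Dirac masses for all $r$.

These properties are unchanged on passing to $\Phi^{-1}$, or on restricting to a preserved set that contains $u$ and $v$.

**Lemma 3.2.** *Let $u,v$ be distinct anchors and let $f=f_{uv}$.*

(a) *If the pair is straight, then $f'_\#(\Phi\mu)=f_\#\mu$ for every $\mu\in P(X)$.*

(b) *If it is twisted, then $f'$ is constant on $\operatorname{supp}\Phi\mu$ for every $\mu\in P(\Gamma)$.*

(c) *If it is twisted and $f(\Gamma)$ is finite, then $f(\Gamma)=\{f(u),f(v)\}$.*

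*Proof.* Part (a) follows from (3.1) on $X$ and on $Y$.

(b) Write $J'=J'_{uv}$. We have
$$J'(\Phi\mu)=\tfrac12C(\mu,\delta_u)+\tfrac12C(\mu,\delta_v)-C(\mu,\Phi^{-1}m'_{1/2}).$$
Since $\Phi^{-1}m'_{1/2}$ is a Dirac mass, the right side is the integral of a fixed continuous function against $\mu$. Hence
$$J'(\Phi\mu)=\int J'(\Phi\delta_x)\,d\mu(x)\qquad(\mu\in P(X)).\tag{3.2}$$
The integrand vanishes on $\Gamma$, which proves (b).

(c) Suppose that $f(g_0)<f(g_1)<f(g_2)$ for some anchors $g_0,g_1,g_2$. Choose $\eta\in P(\{g_0,g_2\})$ with $\int f\,d\eta=f(g_1)$. For $0<\varepsilon<1$, put
$$\mu_\varepsilon=\Phi^{-1}\big((1-\varepsilon)\delta_{g_1'}+\varepsilon\,\Phi\eta\big).$$
By (b), $f'$ equals $f(g_1)$ on the support of $\Phi\mu_\varepsilon$, so $J'(\Phi\mu_\varepsilon)=0$. By (3.2), for $\mu_\varepsilon$-almost every $x$ the function $f'$ is constant on $\operatorname{supp}\Phi\delta_x$. The constant is $f(x)$, and by Proposition 3.1 it belongs to $f'(\Gamma')=f(\Gamma)$. Thus $f_\#\mu_\varepsilon$ is concentrated on $f(\Gamma)$.

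On the other hand, (3.1) gives
$$\int_0^rQ_{\Phi^{-1}\nu}=C(\nu,\delta_{u'})-C(\nu,\Phi m_r).$$
This is affine in $\nu$, because $\Phi m_r$ is a Dirac mass. Therefore
$$Q_{\mu_\varepsilon}=(1-\varepsilon)f(g_1)+\varepsilon Q_\eta\quad\text{almost everywhere}.$$
So $f_\#\mu_\varepsilon$ has an atom at $(1-\varepsilon)f(g_1)+\varepsilon f(g_2)$. This number then lies in the finite set $f(\Gamma)$ for every $\varepsilon\in(0,1)$, a contradiction. ∎

A pair $\{u,v\}$ of distinct anchors is a *link* if $F\cap\Gamma=\{u,v\}$ for some preserved set $F$.

**Lemma 3.3.** *Let $\{u,v\}$ be a link, with $F$ as in the definition, and let $f=f_{uv}$.*

(a) *One of the following holds.*

* *The pair is straight, $F=\{u,v\}$, and $F'=\{u',v'\}$.*
* *The pair is twisted, the Dirac masses on $F$ are exactly the measures $\Phi^{-1}m'_r$, and the Dirac masses on $F'$ are exactly the measures $\Phi m_r$.*

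(b) *For each nonempty finite $S\subset\Gamma$ there is a preserved set $Z$ with*
$$Z\cap\Gamma=\{g\in\Gamma:f(g)\in f(S)\}.$$

(c) *If the pair is twisted, then $f(\Gamma)=\{-c(u,v),\,c(u,v)\}$.*

*Proof.* (a) Restrict to $F$, so that $X=F$ and $\Gamma=\{u,v\}$. By Proposition 3.1, each $\Phi\delta_x$ equals some $m'_r$, and then $f(x)=(2r-1)c(u,v)$. Thus $f$ is injective, and $\mathcal F_X$ consists only of Dirac masses.

Suppose that $F\ne\{u,v\}$. Then the extremal set $\Phi(\mathcal F_X)$ contains some $m'_r$ with $0<r<1$, so it contains every $m'_r$. Hence every $\Phi^{-1}m'_r$ is a Dirac mass. Since not every measure on $F$ is a Dirac mass, $F'\ne\{u',v'\}$. The same argument now applies to $\Phi^{-1}$, and we obtain the second alternative.

By symmetry, the only remaining case is $F=\{u,v\}$ and $F'=\{u',v'\}$. Then $\Phi m_r=m'_r$, because $f$ is preserved.

(b) We work on the original space $X$. For $\lambda\in\mathbb R$, the function
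$$x\mapsto\min_{z\in F}\Big(c(x,z)+\lambda\frac{c(u,z)}{c(u,v)}\Big)$$
is preserved. At an anchor $x$ the minimum is attained at $u$ or $v$, so it equals $c(u,x)-(f(x)-\lambda)_+$.

The function $\theta=\operatorname{dist}(\cdot,f(S))$ on $\mathbb R$ is a finite linear combination of affine functions and functions $(\cdot-\lambda)_+$. So some preserved function agrees with $\theta\circ f$ on $\Gamma$. Its minimum is $0$ by Corollary 2.3. Let $Z$ be its set of minimizers.

(c) Given $g\in\Gamma$, take $S=\{u,v,g\}$ in (b), restrict to $Z$, and apply Lemma 3.2(c). ∎

We need to treat one special configuration directly.

**Lemma 3.4 (rectangles).** *Suppose that $\Gamma=\{g_{00},g_{10},g_{01},g_{11}\}$ and*
$$c(g_{ik},g_{i'k'})=\alpha|i-i'|+\beta|k-k'|$$
*with $\alpha,\beta>0$. Then $\{g_{00},g_{11}\}$ is straight. In particular, it is a preserved set.*

*Proof.* The preserved functions
$$s=\frac{f_{g_{00}g_{10}}+\alpha}{2\alpha},\qquad t=\frac{f_{g_{00}g_{01}}+\beta}{2\beta}$$
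satisfy $s(g_{ik})=i$ and $t(g_{ik})=k$. Their sets of minimizers show that $\{g_{00},g_{01}\}$ and $\{g_{00},g_{10}\}$ are links. Each of these two pairs is therefore straight or twisted.

Every $f_{uv}$ agrees on $\Gamma$ with a linear combination of $1,s,t$. By Corollary 2.3 it does so on all of $X$. Hence a measure is flat exactly when $s$ and $t$ are constant on its support.

Write $\delta_{ik}=\delta_{g_{ik}}$. For $0<r<1$, the set
$$K_r=\Big\{\mu\in P(\Gamma):\int s\,d\mu=\int t\,d\mu=r\Big\}$$
is a nondegenerate segment with endpoints
$$\kappa_r^+=(1-r)\delta_{00}+r\delta_{11},$$
$$\kappa_r^-=(1-2r)_+\delta_{00}+\min(r,1-r)(\delta_{10}+\delta_{01})+(2r-1)_+\delta_{11}.$$
Let $K'_r$ be the corresponding segment in $P(\Gamma')$.

*Case 1: one pair is twisted and the other is straight.* Say $\{g_{00},g_{10}\}$ is twisted. For $y\in Y$, the measure $\Phi^{-1}\delta_y$ lies in $P(\Gamma)$, and $t$ is constant on its support by Lemma 3.2(a). It is therefore determined by the integrals of $s$ and $t$, which are $s'(y)$ and $t'(y)$. So $(s',t')$ is injective on $Y$.

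Let $\mu\in K_{1/2}$. By Lemma 3.2(a) and (b), under $\Phi\mu$ the function $s'$ is constantly $1/2$, and $t'$ is uniformly distributed on $\{0,1\}$. This determines $\Phi\mu$. Hence $\Phi$ is constant on $K_{1/2}$, a contradiction.

*Case 2: both pairs are twisted.* Put $X_r=\{x:s(x)=t(x)=r\}$. Proposition 3.1 gives $\Phi(P(X_r))\subset K'_r$. Lemma 3.2(b), applied to $\Phi^{-1}$, gives the reverse inclusion.

Thus $P(X_r)$ is homeomorphic to a nondegenerate segment. A two-dimensional simplex does not embed in a segment, so $X_r$ has exactly two points. Their Dirac masses are mapped to the endpoints of $K'_r$. In particular, $\Phi^{-1}((1-r)\delta_{g'_{00}}+r\delta_{g'_{11}})$ is a Dirac mass. By symmetry, so is $\Phi\kappa_r^+$.

Hence $\{g_{00},g_{11}\}$ is twisted. But $f_{g_{00}g_{11}}$ takes the three distinct values $-\alpha-\beta$, $\alpha-\beta$ and $\alpha+\beta$ on $\Gamma$. This contradicts Lemma 3.2(c).

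*Case 3: both pairs are straight.* Each $\Phi\delta_x$ lies in $P(\Gamma')$, and $s'$ and $t'$ are constant on its support. So it is a Dirac mass. Thus $X=\Gamma$, and similarly $Y=\Gamma'$. Identify $X$ with $Y$ through $u\mapsto u'$.

Now $\Phi$ maps each $K_r$ homeomorphically onto itself, so it fixes or exchanges the two endpoints. By continuity, the same alternative holds for all $r\in(0,1)$. An exchange would give
$$C(\kappa^-_{1/4},\kappa^+_{1/2})=C(\kappa^+_{1/4},\kappa^-_{1/2}).$$
The left side is at most $(\alpha+\beta)/4$: move the masses at $g_{10}$ and $g_{01}$ to $g_{11}$. On the right side, every coupling moves mass at least $1/4$ from $g_{00}$ to each of $g_{10}$ and $g_{01}$, and it also moves the mass at $g_{11}$. So the right side exceeds $(\alpha+\beta)/4$. Therefore $\Phi\kappa_r^+=\kappa_r^+$ for all $r$. ∎

## 4. Diametral pairs

**Proposition 4.1.** *Let $a,b$ be anchors with $D:=c(a,b)=\max_{X\times X}c>0$. Suppose that $X$ is the only preserved set containing both $a$ and $b$. Then $\Gamma=\{a,b\}$.*

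*Proof.* The hypothesis gives two principles.

**(M)** *A preserved function that is nonnegative on $\Gamma$ and vanishes at $a$ and $b$ vanishes identically.*

Indeed, its minimum is $0$ by Corollary 2.3, and its minimizers form a preserved set containing $a$ and $b$.

**(L)** *Let $\psi$ be preserved and let $L>0$. If*
$$\psi(x)-\psi(z)\le L\,c(x,z)$$
*holds for $x\in\{a,b\}$ and $z\in\Gamma$, then it holds for all $x,z\in X$.*

To see this, apply (M) to $\psi(x)-\min_{z\in X}(Lc(x,z)+\psi(z))$. This function of $x$ is preserved and nonnegative. It vanishes at $a$ and $b$, because there the minimum is attained at an anchor.

**Step 1: a metric and an order on $\Gamma$.**

Put $h=c(a,\cdot)$. The function $-h$ satisfies the hypothesis of (L) with $L=1$. At $x=a$ this is an equality, and at $x=b$ it follows from $h\le D$. The same argument applies to $-c(b,\cdot)$. Hence, for all $x,z\in X$,
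$$|h(x)-h(z)|\le c(x,z),\qquad |c(b,x)-c(b,z)|\le c(x,z).\tag{4.1}$$
In particular $h+c(b,\cdot)-D\ge0$, and (M) gives
$$c(b,\cdot)=D-h.\tag{4.2}$$

For $g\in\Gamma$, (4.1) shows that $c(g,\cdot)$ satisfies the hypothesis of (L) with $L=1$. So $c$ satisfies the triangle inequality on $\Gamma$, and $(\Gamma,c)$ is a compact metric space.

For $x,z\in\Gamma$, write
$$x\preceq z\quad\Longleftrightarrow\quad c(x,z)=h(z)-h(x).$$
By (4.1), (4.2) and the triangle inequality, this is a closed partial order with least element $a$ and greatest element $b$.

**Step 2: every finite chain generates a cube.**

Let $a=v_0\preceq v_1\preceq\dots\preceq v_n=b$ be anchors, with repetitions allowed. Put
$$\ell_i=c(v_{i-1},v_i),\qquad \psi_i=\tfrac12\big(\ell_i+c(v_{i-1},\cdot)-c(v_i,\cdot)\big).$$
The functions $\psi_i$ are preserved. On $\Gamma$ they satisfy
$$0\le\psi_i\le\ell_i,\qquad \sum_i\psi_i=c(a,\cdot),\qquad \sum_i(\ell_i-\psi_i)=c(b,\cdot).$$
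Also $\psi_i(v_k)=0$ for $k<i$, and $\psi_i(v_k)=\ell_i$ for $k\ge i$. So every signed sum $\sum_i\pm\psi_i$ satisfies the hypothesis of (L) with $L=1$. This gives
$$\sum_i|\psi_i(x)-\psi_i(z)|\le c(x,z).\tag{4.3}$$

For $I\subset\{1,\dots,n\}$, define
$$\chi_I=\sum_{i\in I}(\ell_i-\psi_i)+\sum_{i\notin I}\psi_i .$$

*Claim. There is an anchor $x_I$ with $c(x_I,\cdot)=\chi_I$.*

Put $\xi=\sum_{i\in I}\psi_i$ and $\ell_I=\sum_{i\in I}\ell_i$, so that $\chi_I=\ell_I+h-2\xi$. Consider the preserved functions
$$T(x)=\min_{z\in X}\big(c(x,z)-2\xi(z)\big),\qquad U=T+2\xi .$$
For $x\in\Gamma$ the minimum may be taken over $\Gamma$, so $T$ is $1$-Lipschitz on $(\Gamma,c)$. By (4.3), $U$ is $3$-Lipschitz there. Taking $z=x$ gives $U\le0$. Since $\xi\le\ell_I=\xi(b)$, we have $T(b)=-2\ell_I$ and $U(b)=0$.

Let $\psi=3h-U$. For $z\in\Gamma$,
$$\psi(a)-\psi(z)=-3h(z)+U(z)-U(a)\le0,$$
$$\psi(b)-\psi(z)=3c(b,z)+U(z)\le3c(b,z).$$
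So (L) applies with $L=3$. It gives $\psi(v_i)-\psi(v_{i-1})\le3\ell_i$, which means that
$$U(v_i)\ge U(v_{i-1}).$$

If $i\notin I$, then $\xi(v_i)=\xi(v_{i-1})$, and hence $T(v_i)\ge T(v_{i-1})$. If $i\in I$, the Lipschitz bound gives $T(v_i)\ge T(v_{i-1})-\ell_i$. Summing over $i$,
$$T(a)\le T(b)+\ell_I=-\ell_I.$$
Thus $\min\chi_I=\ell_I+T(a)\le0$.

Let $x_I$ be an anchor attaining this minimum. Every term of $\chi_I$ is nonnegative on $\Gamma$. Therefore $\psi_i(x_I)=\ell_i$ for $i\in I$, and $\psi_i(x_I)=0$ for $i\notin I$. By (4.3), the preserved function $c(x_I,\cdot)-\chi_I$ is nonnegative on $\Gamma$. It vanishes at $a$ and $b$, because
$$c(x_I,a)=\ell_I=\chi_I(a),\qquad c(x_I,b)=D-\ell_I=\chi_I(b).$$
The claim now follows from (M). As a consequence,
$$c(x_I,x_{I'})=\sum_{i\in I\triangle I'}\ell_i .\tag{4.4}$$

**Step 3: a third anchor gives a chain with two gaps.**

Suppose that $g\in\Gamma\setminus\{a,b\}$. Let $K$ be a maximal chain in $\Gamma$ containing $a$, $g$ and $b$. It is closed, and $h$ maps it isometrically onto a compact subset of $[0,D]$.

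The set $h(K)$ contains no interval of length $\lambda>0$. Otherwise, divide such an interval into $2^m$ equal steps, indexed by $\{0,1\}^m$. Apply Step 2 to the corresponding chain, with $a$ and $b$ added at its ends. For $1\le k\le m$, let $I_k$ consist of those of the $2^m$ steps whose $k$-th digit is $1$. By (4.4), the points $x_{I_1},\dots,x_{I_m}$ have mutual distances $\lambda/2$. Since $m$ is arbitrary, this contradicts the compactness of $\Gamma$.

Hence the complement of $h(K)$ has a component in $(0,h(g))$ and a component in $(h(g),D)$. Their endpoints give a chain
$$a=v_0\preceq v_1\prec v_2\preceq v_3\prec v_4\preceq v_5=b$$
in $K$, such that no point of $K$ lies strictly between $v_1$ and $v_2$, or strictly between $v_3$ and $v_4$.

The pair $\{v_1,v_2\}$ is a link. Indeed, the minimizers of $c(v_1,\cdot)+c(v_2,\cdot)$ form a preserved set, and the minimum is $c(v_1,v_2)$. By (4.1), any anchor $z$ in this set satisfies $v_1\preceq z\preceq v_2$. It is then comparable with every point of $K$. By maximality $z\in K$, so $z\in\{v_1,v_2\}$. Likewise, $\{v_3,v_4\}$ is a link.

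**Step 4: the contradiction.**

Use the notation of Step 2 for this last chain. Apply Lemma 3.3(b) to each of the two links, with $S=\{a,b\}$. The resulting preserved sets contain $a$ and $b$, so they equal $X$. Therefore
$$\psi_2(\Gamma)=\{0,\ell_2\},\qquad\psi_4(\Gamma)=\{0,\ell_4\}.$$

Let $R$ be the set of minimizers of $\psi_1+\psi_3+\psi_5$. It is preserved, and the minimum is $0$. An anchor $z$ lies in $R$ exactly when $\chi_I(z)=0$ for some $I\subset\{2,4\}$. So the anchors of $R$ are
$$x_\varnothing=a,\quad x_{\{2\}},\quad x_{\{4\}},\quad x_{\{2,4\}}.$$
By (4.4), Lemma 3.4 applies to the restriction to $R$. Hence $\Delta=\{a,x_{\{2,4\}}\}$ is a preserved set.

By Lemma 2.1(c), the nonnegative function
$$x\mapsto\min_{z\in\Delta}c(x,z)-\min_{z\in R}c(x,z)$$
is preserved. It vanishes at $a$. It also vanishes at $b$: the minimum of $c(b,\cdot)$ on $R$ is attained at an anchor, and $c(b,x_I)=D-\ell_I$ is smallest for $I=\{2,4\}$. But the function is positive at $x_{\{2\}}$. This contradicts (M). ∎

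## 5. Proof of the main results

**Proposition 5.1.** *Every pair of distinct anchors is a link.*

*Proof.* Let $F$ be the smallest preserved set containing the distinct anchors $u$ and $v$. It exists by Lemma 2.1(b). By Corollary 2.3, there are anchors $a,b\in F$ with
$$c(a,b)=D:=\max_{F\times F}c>0.$$
The smallest preserved set containing $a$ and $b$ lies in $F$. Proposition 4.1, applied to the restriction to that set, shows that $\{a,b\}$ is a link.

Apply Lemma 3.3(b) to this link, with $S=\{u,v\}$. The resulting preserved set contains $u$ and $v$, so it contains $F$. Hence both $f_{ab}(a)=-D$ and $f_{ab}(b)=D$ belong to $\{f_{ab}(u),f_{ab}(v)\}$. On $F$, the function $f_{ab}$ takes the value $-D$ only at $a$, and the value $D$ only at $b$. Thus $\{u,v\}=\{a,b\}$. ∎

### Proof of Theorem A

The two alternatives exclude each other, since $j\delta_{1/2}$ is not a Dirac mass. By Corollary 2.3, $\Gamma$ is nonempty. If it has only one point, the same corollary shows that $X$ and $Y$ are singletons.

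**Exactly two anchors.** Let $\Gamma=\{u,v\}$, and apply Lemma 3.3(a) with $F=X$. If the pair is straight, alternative 1 holds. If it is twisted, the equations
$$\delta_{\gamma(r)}=\Phi^{-1}m'_r,\qquad \delta_{\gamma'(r)}=\Phi m_r$$
define homeomorphisms $\gamma:[0,1]\to X$ and $\gamma':[0,1]\to Y$. With $\ell=c(u,v)$, we have
$$C(m_r,m_s)=C(m'_r,m'_s)=\ell|r-s|,$$
so the costs have the asserted form.

Identify both spaces with $[0,1]$ through $\gamma$ and $\gamma'$. Then $j^{-1}\Phi$ is an isometry of $\mathcal W_1([0,1])$ that fixes every Dirac mass. The function $r\mapsto\int|r-z|\,d\mu(z)$ determines $\mu$, since its right derivative on $[0,1)$ is $2\mu([0,r])-1$. Hence $\Phi=j$, and alternative 2 holds.

**At least three anchors.** By Proposition 5.1 and Lemma 3.3(a), every pair of distinct anchors is straight or twisted.

*No pair is twisted.* Suppose that $\{u,v\}$ is twisted, and let $g$ be a third anchor. By Lemma 3.3(c), $f_{uv}(g)=\pm c(u,v)$. After exchanging $u$ and $v$ if necessary,
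$$c(g,v)=c(g,u)+c(u,v).$$
The values of $f_{gv}$ at $g$, $u$ and $v$ are then
$$-c(g,u)-c(u,v),\qquad c(g,u)-c(u,v),\qquad c(g,u)+c(u,v).$$
They are distinct, so the link $\{g,v\}$ is straight by Lemma 3.3(c). But $\frac12(\delta_{u'}+\delta_{v'})$ is the image of a Dirac mass. Lemma 3.2(a) therefore gives $f_{gv}(u)=f_{gv}(v)$, a contradiction.

*Every point is an anchor.* For $x\in X$, the measure $\Phi\delta_x$ is supported in $\Gamma'$ by Proposition 3.1. By Lemma 3.2(a), every $f'_{uv}$ is constant on its support. Since $f'_{uv}(u')\ne f'_{uv}(v')$ for $u\ne v$, that support is a single point. So $\Gamma=X$, and by symmetry $\Gamma'=Y$.

The map $\varphi(x)=x'$ is thus a cost-preserving homeomorphism. Identify $Y$ with $X$ through $\varphi$. Lemma 3.2(a) now reads
$$(f_{uv})_\#(\Phi\mu)=(f_{uv})_\#\mu\qquad(u,v\in X,\ \mu\in P(X)).\tag{5.1}$$

*$\Phi$ is the identity.* Let $\mu$ be finitely supported, and suppose that $\sigma=\Phi\mu-\mu\ne0$. Since $\sigma$ has total mass $0$, the compact set $S=\operatorname{supp}|\sigma|$ has at least two points. Choose $u,v\in S$ maximizing $c$ on $S\times S$, and put $f=f_{uv}$.

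On $S$, the function $f$ takes the value $c(u,v)$ only at $v$. By (5.1) we have $f_\#\sigma=0$, so $\sigma(\{v\})=0$.

On the other hand, (5.1) and the continuity of $f$ show that $f$ takes only finitely many values on $\operatorname{supp}\mu\cup\operatorname{supp}\Phi\mu$, a set that contains $S$. Hence $v$ is isolated in $S$. An isolated point of the support of $|\sigma|$ is an atom, so $\sigma(\{v\})\ne0$. This is a contradiction.

Thus $\Phi$ fixes all finitely supported measures, and by continuity it is the identity. Undoing the identification gives $\Phi=\varphi_\#$. ∎

### Proof of Corollary C

The space $([0,\ell],|r-s|^{1/p})$ is homeomorphic to $[0,1]$ and has Hausdorff dimension $p$. By Corollary B, this proves parts 1 and 3.

For part 2 with $p=1$, the isometric copies of intervals in $\mathbb R^n$ are exactly the line segments. Now let $p>1$, and suppose that $\gamma:[0,\ell]\to\mathbb R^n$ satisfies $\|\gamma(r)-\gamma(s)\|=|r-s|^{1/p}$. The unit vectors
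$$e_r=\frac{\gamma(r)-\gamma(0)}{r^{1/p}}\qquad(0<r\le\ell)$$
satisfy
$$\langle e_r,e_{\varepsilon r}\rangle=\frac{1+\varepsilon^{2/p}-(1-\varepsilon)^{2/p}}{2\varepsilon^{1/p}}\longrightarrow0\qquad(\varepsilon\downarrow0).$$
Choose $r_k\downarrow0$ such that $e_{r_k}$ converges to a unit vector $e$. Then $\langle e_r,e\rangle=0$ for every $r$. Taking $r=r_k$ and passing to the limit gives $\langle e,e\rangle=0$, a contradiction. So no exceptional space lies in $\mathbb R^n$ when $p>1$. ∎
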